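\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Measure-valued paths and an exact continuity test for the stochastic heat equation with Lévy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation with multiplicative Lévy space--time white noise, on $\R^d$ or on a bounded open set. Even if the noise has infinite variation, the solution is shown to be a signed measure at all times, with local total variation bounded uniformly in time. Each of its discontinuities in total variation is that of a single heat kernel. This determines the translation-invariant Banach spaces in which the solution is càdlàg. We then characterize the compact space--time null sets on which the solution is continuous, by an integral test involving the volume of their parabolic neighborhoods. In particular, for a continuous nonvanishing coefficient, the solution is continuous in space at a fixed time if and only if the small jumps have a moment of order $\frac2d$, and continuous in time at a fixed point if and only if they are summable.
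\end{abstract}

\section{Introduction}

Let $D$ be $\R^d$ or any bounded open subset of $\R^d$, and let $T>0$. We work on a filtered probability space with the usual conditions and study
\begin{equation}\label{SHE}
\partial_t u=\Delta u+\sigma(u)\dot L\quad\text{on }(0,T)\times D,\qquad u(0,\cdot)=u_0,
\end{equation}
with zero Dirichlet boundary conditions. Here $u_0$ is bounded and continuous, $\sigma$ is measurable with $|\sigma(x)|\le C(1+|x|)$, and
\begin{equation}\label{noise}
L(\dd t,\dd x)=b\,\dd t\,\dd x+\int_{|z|\le1}z\,\tilde J(\dd t,\dd x,\dd z)+\int_{|z|>1}z\,J(\dd t,\dd x,\dd z)=:L^B+L^M+L^P .
\end{equation}
The measure $J$ is Poisson with respect to the filtration, with intensity $\mu=\dd t\,\dd x\,\nu(\dd z)$ for a Lévy measure $\nu\ne0$, and $\tilde J=J-\mu$.

Let $g(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}\one_{t>0}$, and let $G(t;x,y)$ be the Dirichlet heat kernel of $D$, extended by zero. A \emph{mild solution} is a predictable field such that, almost surely for each $(t,x)$,
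\begin{equation}\label{mild}
u(t,x)=P_tu_0(x)+\int_0^t\!\int_D G(t-s;x,y)\sigma(u(s,y))\,L(\dd s,\dd y),
\end{equation}
where $P_t$ is the semigroup with kernel $G$. We abbreviate the last term to $G*(\sigma(u)L)$. The atoms of $J$ are denoted by $(w_i,Z_i)$ with $w_i=(T_i,X_i)$, and $\xi_i=\sigma(u(w_i))Z_i$. Our main hypothesis is the following.
\begin{itemize}
\item[\textbf{(A)}] For some $0<p<p_c:=1+\frac2d$, we have $\int_{|z|\le1}|z|^p\,\nu(\dd z)<\infty$, and $\sigma(u)\in L^p([0,T]\times(D\cap B))$ almost surely for every ball $B$. If $p<1$, then also $b=\int_{|z|\le1}z\,\nu(\dd z)$.
\end{itemize}
It holds for all solutions considered by Chong, Dalang and Humeau, by the moment bounds in \cite[Propositions 2.1, 2.7 and 2.17]{CDH}.

Two kinds of path properties are established in \cite{CDH}, for Lipschitz $\sigma$.
\begin{enumerate}
\item The process $t\mapsto u(t,\cdot)$ has a càdlàg version in the Sobolev space $H_r(D)$ or $H_{r,loc}(\R^d)$ for $r<-\frac d2$.
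\item Extending \cite{SLB}, the sections $x\mapsto u(t,x)$ and $t\mapsto u(t,x)$ are continuous if the small jumps have a moment of order less than $\frac2d$ and less than $1$, respectively. For $\sigma\equiv1$ and stable-like noise whose index is at least this value, they are locally unbounded.
\end{enumerate}
The Hilbert scale in the first statement is also the state space in recent work such as \cite{J1}. Measure-valued solutions occur for super-Brownian motion \cite{MP}, which is nonnegative, and for truncated stable noise on an interval in \cite{WYZ}.

The second statement was refined by Chong and Kevei. For additive noise with positive jumps, \cite{CK22} obtains local boundedness in space from a moment of order $\frac2d$ if $d\ge3$. It needs an extra logarithm if $d=2$ and a moment of order less than $2$ if $d=1$, and it notes that the moment of order $\frac 2d$ is necessary. Tails of spatial suprema for $\sigma(x)=x$ are studied in \cite{CK23}. Time sections are studied in \cite{CK20}, for $\sigma$ bounded away from $0$ and $\infty$ and under a $|z\log|z||$ moment.

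We give both statements a final form. In Section~\ref{s2}, we prove that $u(t,\cdot)$ is a signed measure at all times simultaneously, and we describe its one-sided limits in total variation (Theorem~\ref{tv}). On $\R^d$, it follows that $u$ is locally càdlàg in a translation-invariant Banach space exactly when the heat kernel is (Theorem~\ref{spaces}). For the Besov spaces $B^r_{q,q'}$ with $1\le q,q'\le\infty$, the condition is $r<\frac dq-d$. The theorem of \cite{CDH} is the case $q=q'=2$, while for $q=1$ every $r<0$ is allowed.

In Section~\ref{s3}, we replace the two sections by an arbitrary compact Lebesgue-null set $S$ in space--time. Let $\lambda_S(r)$ be the volume of its parabolic $r$-neighborhood, and let
\begin{equation}\label{test}
\cT(S)=\int_{|z|\le1}\lambda_S\big(|z|^{1/d}\big)\,\nu(\dd z).
\end{equation}
If $\cT(S)<\infty$, then $u$ has a continuous modification on $S$ (Theorem~\ref{cont}). If $\cT(S)=\infty$, $S\subset\{t>0\}$, and $\sigma$ is continuous without zeros, then $u$ is almost surely unbounded on $S$ (Theorem~\ref{unb}, which also allows zeros). No regularity of $S$ or $\nu$ is required.

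When $\sigma$ is bounded, Section~\ref{s2} covers every noise for which the additive equation has a mild solution. We do not treat unbounded $\sigma$ when $d\ge2$ and the Blumenthal--Getoor index equals $p_c$. In that case the linear equation may still be solvable \cite{BCL}.

Some ingredients come from earlier work. The separation of nearby from distant noise, and of $G$ into $g$ and a smooth part, is from \cite{CDH}. The criterion of \cite{CKl} is used to avoid growth assumptions in \cite{J2}, as it is here. Isolating the few jumps that produce tall peaks is familiar from \cite{FMW,CK20}, and the series test of \cite{CK20} along sequences $t_n\to\infty$ is a large-time relative of \eqref{test}.

Throughout, $C$ is a constant and $C_\omega$ an almost surely finite random variable. Both may change at each occurrence. We use predictable versions of stochastic convolutions. By the compensation formula, a relation between predictable fields that holds $\PP\otimes\mathrm{Leb}$-a.e.\ also holds almost surely at all the points $w_i$.

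\section{Regularity of the solution in spaces of measures and distributions}\label{s2}

We write $\|\cdot\|_B$ for total variation on $D\cap B$, and we identify functions with measures. In this section, (A) can be replaced by:
\begin{itemize}
\item[\textbf{(B)}] $\sigma$ is bounded, $d\ge2$, and $\int_{|z|\le1}|z|^{1+2/d}\,|\log|z||^{\one_{d=2}}\,\nu(\dd z)<\infty$.
\end{itemize}

\begin{theo}\label{tv}
Let $u$ be a mild solution satisfying (A) or (B). There is a process $(\bar u(t))_{t\in[0,T]}$ of functions, integrable on bounded subsets of $D$, such that $\bar u(t)=u(t,\cdot)$ a.e., almost surely for each $t$, and such that
\[
U(t)=\bar u(t)+\sum_i\xi_i\delta_{X_i}\one_{T_i=t}
\]
has the following properties. Almost surely, for every ball $B$, we have $\sup_{t\le T}\|U(t)\|_B<\infty$, and for every $t$,
\begin{equation}\label{limits}
\lim_{s\uparrow t}\|U(s)-\bar u(t)\|_B=0,\qquad
\lim_{s\downarrow t}\Big\|U(s)-\bar u(t)-\sum_i\xi_iG(s-t;\cdot,X_i)\one_{T_i=t}\Big\|_B=0 .
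\end{equation}
\end{theo}

\begin{rem}
Each of these sums has at most one nonzero term. If $d=1$ and $\sigma$ is bounded, then (A) always holds. If $d\ge2$, the integral in (B) is finite exactly when the small jumps allow a mild solution with $\sigma\equiv1$; see \cite[Theorem 1]{CK22}, where this is stated for positive jumps on $\R^d$.
\end{rem}

\subsection{Localization}

Recall that $0\le G(t;x,y)\le g(t,x-y)$ and that $P_t$ is strongly continuous on $L^1(D)$. By Hunt's formula, $g(t,x-y)-G(t;x,y)$ is an average of $g(t-s,x-y')$ over $s>0$ and $y'\in\partial D$. It is therefore smooth in $(t,x)$, with derivatives bounded uniformly in $t$, in $y\in D$, and in $x$ from a compact subset of $D$.

Let $B_R$ be the closed ball of radius $R$ about the origin. Fix $R$, with $D\subset B_R$ if $D$ is bounded, and put
\[
H=\sigma(u)\one_{[0,T]\times(D\cap B_{R+3})}.
\]
In the proofs, $\xi_i$ stands for $H(w_i)Z_i$. Let $L_N$ be $L$ without its jumps of size larger than $N$, and let $k_q(t,x)=t^{-(q-1)d/2}g(t,x)$. If $1\le q<p_c$ and $\int_{|z|\le1}|z|^q\,\nu(\dd z)<\infty$, then \eqref{BDG} and Hölder's inequality give, for predictable $F$,
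\begin{equation}\label{mom}
\E|G*(FL_N)|^q\le C_N\,k_q*\E|F|^q\quad\text{on }[0,T]\times\R^d .
\end{equation}
Indeed, $g$ and $g^q$ are bounded there by $Ck_q$, and so is $g^2$ if $q>2$.

\begin{lem}\label{loc}
\begin{enumerate}
\item On $[0,T]\times(D\cap B_{R+1})$ we have $u=f+G*(HL)$, where $f$ is adapted and has bounded continuous paths.
\item Assume (A) and let $p\vee1\le q<p_c$. Then $H\in L^q$ almost surely. There are stopping times $\tau_N$, equal to $\infty$ for large $N$, such that $H^N=H\one_{[0,\tau_N]}$ satisfies
\begin{equation}\label{stopped}
\esssup_w\E|H^N(w)|^q<\infty,\qquad |H^N|\le C_N\big(1+|G*(H^NL_N)|\big)\ \text{ a.e.\ on }[0,T]\times B_{R+1}.
\end{equation}
On $\{\tau_N=\infty\}$, we have $|f|\le N$ and $HL=H^NL_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $D$ is bounded, then $f=P_tu_0$. Let $D=\R^d$, and let $(x_j)$ be a finite $\frac12$-net of $\partial B_{R+2}$. For $x\in B_{R+1}$ and $y\notin B_{R+3}$, some $j$ satisfies $|x_j-y|\le|x-y|-\frac12$, and hence $|x_j-y|^2\le|x-y|^2-\frac12|x-y|$. The resulting gain in the exponent absorbs all polynomial factors. Thus, for $0\le s<t\le T$ and every multi-index $\alpha$,
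\[
|\partial^\alpha g(t-s,x-y)|\le C_\alpha F(s,y),\qquad F(s,y):=\sum_jg(T-s,x_j-y).
\]
Therefore $g(\cdot-s,\cdot-y)\one_{y\notin B_{R+3}}=F(s,y)\phi(s,y)$, where $\phi$ is bounded with values in the Hilbert space $W^{d+1,2}([0,T]\times B_{R+1})$. This space embeds into the continuous functions.

By \eqref{mild}, $F\sigma(u)$ is $L$-integrable. Put $W=F\sigma(u)z$. By \cite[Theorem 4.1]{CKl}, integrability means that, almost surely, $\int W^2\wedge1\,\dd\mu<\infty$ and the drift
\[
\beta=bF\sigma(u)+\int W(\one_{|W|\le1}-\one_{|z|\le1})\,\nu(\dd z)
\]
is Lebesgue integrable. For bounded scalar $\phi$, we then have
\[
\int\phi F\sigma(u)\,\dd L=\int\phi\beta\,\dd s\,\dd y+\int\phi W\one_{|W|\le1}\,\dd\tilde J+\int\phi W\one_{|W|>1}\,\dd J .
\]
All three terms also exist for bounded Hilbert-valued $\phi$. So the contribution of the noise outside $B_{R+3}$ has a continuous version.

(2) We may assume $p\le2$. If $p<1$, then $HL$ is a finite measure. If $p\ge1$, it is the sum of a finite measure and $\int W\,\tilde J(\cdot,\dd z)$, where now $W=Hz\one_{|z|\vee|Hz|\le1}$. After stopping, $\int|W|^p\,\dd\mu\le N$. Since $g\in L^q([0,T]\times\R^d)$, \eqref{BDG} and Minkowski's inequality show that $G*(HL)\in L^q$ almost surely. Hence $u\in L^q$ over $B_{R+1}$. As $R$ is arbitrary, $H\in L^q$.

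Let $\tau_N$ be the first time at which $\sup_x|f(t,x)|$ or $\int_0^t\int|H|^q$ exceeds $N$, or at which an atom with $|Z_i|>N$ falls in $B_{R+3}$. All assertions except the moment bound are then clear, and they persist for smaller stopping times. By \eqref{mom}, the integrable function $m=\E|H^N|^q$ satisfies
\[
m\le C+m\one_{B_{R+1}^c}+Ck_q*m .
\]
The $j$-fold convolution of $k_q$ is a multiple of $t^{j\gamma-1}g$, where $\gamma=1-(q-1)\frac d2>0$. On $[0,T]\times\R^d$, this function is integrable, bounded on $\{|x|\ge1\}$, and bounded everywhere if $j$ is large. Iterating the inequality shows that $m$ is essentially bounded on $[0,T]\times B_R$. To cover $B_{R+3}$, take the minimum of the stopping times for $R$ and $R+3$.
\end{proof}

Under (A), we may therefore assume from now on that $1<p\le2$. We put $\kappa=d+2-dp\in(0,2)$. Note that $\sum_i|\xi_i|^p<\infty$ almost surely.

\subsection{An a priori estimate}

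Let $h_n=2^{-n}T$. For $t\in[0,T]$, put $\hat t_n=h_n\lfloor t/h_n\rfloor$ and
\[
I_n(t)=(\hat t_{n-1}-h_{n-1},\,\hat t_n-h_n],\qquad n\ge1.
\]
These intervals are disjoint and cover $(0,t)$. Each consists of one or two dyadic intervals of length $h_n$. For $s\in I_n(t)$, we have $h_n\le\hat t_n-s\le3h_n$ and $t-s<4h_n$. Define
\[
Y_n(t)=\int_{I_n(t)}\int_DG(\hat t_n-s;\cdot,y)H(s,y)\,L^M(\dd s,\dd y).
\]
The contribution of $I_n(t)$ to $G*(HL^M)$ at time $t$ is $P_{t-\hat t_n}Y_n(t)$. The function $Y_n(t)$ depends on $t$ only through $\hat t_n$, which takes $2^n+1$ values.

To bound $Y_n(t)$ in $L^1$, we measure $H$ in $L^p$ inside each parabolic box and in $L^1$ across boxes. Let $e_n(x)=h_n^{-d/2}e^{-2|x|/\sqrt{h_n}}$ and
\[
[F]_{n,I}=\int_{\R^d}\|e_n(x-\cdot)F\|_{L^p(I\times\R^d)}\,\dd x,\qquad [F]_n=\max_I\,[F]_{n,I},
\]
where $I$ runs over the dyadic intervals of length $h_n$ in $(0,T]$. By Minkowski's inequality,
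\begin{equation}\label{mink}
\|F\|_{L^p(I\times\R^d)}\le C[F]_{n,I}.
\end{equation}

\begin{prop}\label{apriori}
Under (A), $[H]_n\le C_\omega n^3h_n^\theta$ for all $n\ge1$, where $\theta=\kappa/(2p)$.
\end{prop}

\begin{proof}
Let $\varphi_n(x)=\exp(-\mathrm{dist}(x,B_R)/\sqrt{h_n})$. These weights decrease with $n$ and satisfy $\varphi_n(x)\le e^{|x-y|/\sqrt{h_n}}\varphi_n(y)$. Since $\varphi_n=1$ on $B_R$ and $R$ is arbitrary, it suffices to bound $a_n=[\varphi_nH]_n$. Directly from the definition,
\begin{equation}\label{crude}
a_n\le Ch_n^{-d/2}\|H\|_p,\qquad [\varphi_nH\one_{B_{R+1}^c}]_n\le Ch_n^{-d/2}e^{-1/\sqrt{h_n}}\|H\|_p,\qquad[\varphi_n]_n\le Ch_n^\theta .
\end{equation}
Moreover, $\int_0^{2h_n}\int e^{3p|y|/\sqrt{h_n}}g(s,y)^p\,\dd y\,\dd s=Ch_n^{p\theta}$, and so
\begin{equation}\label{kernel}
\big\|e_n(x-\cdot)\,\varphi_n\,g(\cdot,\cdot-y)\big\|_{L^p((0,2h_n]\times\R^d)}\le Ch_n^\theta e_n(x-y)\varphi_n(y).
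\end{equation}
Let $I=(t,t+h_n]$ be dyadic. For $\phi\in L^1$, \eqref{kernel} gives
\begin{equation}\label{semi}
[\varphi_nP_{\cdot-t}\phi]_{n,I}\le Ch_n^\theta\|\varphi_n\phi\|_1 .
\end{equation}
Together, \eqref{kernel} and \eqref{semi} imply $[\varphi_nG(\cdot-s;\cdot,y)]_{n,I}\le Ch_n^\theta$ for every $(s,y)$. The measure $H(L^B+L^P)$ is finite. So Lemma~\ref{loc}(1), \eqref{crude} and the linear growth of $\sigma$ give
\begin{equation}\label{rec0}
a_n\le C_\omega h_n^\theta+C[\varphi_nv]_n,\qquad v=G*(HL^M).
\end{equation}

On $I$, we decompose
\[
v=P_{\cdot-t}\sum_{m\le n}P_{t-\hat t_m}Y_m(t)+v_I,\qquad v_I=G*(\one_{(t-h_n,t+h_n]}HL^M).
\]
Since $t-\hat t_m<h_m$ and $\varphi_n\le\varphi_m$, we have $\|\varphi_nP_{t-\hat t_m}Y_m(t)\|_1\le C\|\varphi_mY_m(t)\|_1$.

The integrand $W$ of the $L^1(\R^d)$-valued integral $\varphi_mY_m(t)$ satisfies
\[
|W(x)|\le Ce_m(x-y)\varphi_m(y)|H(s,y)z|\one_{s\in I_m(t),\,|z|\le1}.
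\]
In the notation of the Appendix, $\cA(W)\le Ca_m$ and $W^*\le C\sup_i|\xi_i|$. By Lemma~\ref{tail}(2),
\[
\max_t\|\varphi_mY_m(t)\|_1\le C_\omega m^2(1+a_m).
\]
Likewise, $h_n^{-\theta}[\varphi_nv_I]_{n,I}$ is the norm of an integral with values in $L^1(\R^d;L^p(I\times\R^d))$. By \eqref{kernel}, its integrand obeys the same two bounds with $m=n$. So it is at most $C_\omega n^2(1+a_n)$, uniformly in $I$.

Using \eqref{semi} and inserting these estimates in \eqref{rec0}, we find
\[
a_n\le C_\omega n^3h_n^\theta\Big(1+\max_{m\le n}a_m\Big).
\]
Each $a_n$ is finite, and the prefactor is at most $\frac12$ for large $n$. Hence $\sup_na_n<\infty$, and the claim follows.
\end{proof}

\subsection{Convergence in total variation}

\begin{proof}[Proof of Theorem~\ref{tv}]
Let $L^\eps$ be $L$ without the compensated jumps of size at most $\eps$. Then $HL^\eps$ is a finite measure with finitely many atoms, and we can define, for all $t$,
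\[
U^\eps(t)=f(t)+\int_{[0,t]\times D}P_{t-s}\delta_y\,H(s,y)\,L^\eps(\dd s,\dd y).
\]
By the strong continuity of $P_t$, this process has the asserted path properties on $B_R$, with the sums restricted to $|Z_i|>\eps$.

For fixed $(t,x)$, its density tends to $u(t,x)$ in probability. Under (A), this follows from \eqref{stopped}. Under (B), it holds because $|gz|\wedge|gz|^2$ is $\mu$-integrable over $\{|z|\le1\}$, as one sees by splitting at time $|z|^{2/d}$. We claim that
\begin{equation}\label{cauchy}
\sup_{t\le T}\|U^{\eps'}(t)-U^\eps(t)\|_{B_R}\to0\quad\text{in probability as }\eps\to0,\ \eps'<\eps .
\end{equation}
Given this, a subsequence converges uniformly, almost surely. The absolutely continuous and atomic parts converge separately, and boundedness and \eqref{limits} pass to the uniform limit. The limits for different $R$ are consistent because they are right-continuous as distributions.

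It remains to prove \eqref{cauchy}. For the rest of the proof, the variable $z$ is restricted to $\eps'<|z|\le\eps$, also in $Y_n$. The constants $C_\omega$ will not depend on $\eps,\eps'$. For every $t$,
\begin{equation}\label{diff}
U^{\eps'}(t)-U^\eps(t)=\sum_{n\ge1}P_{t-\hat t_n}Y_n(t)+\sum_i\xi_i\delta_{X_i}\one_{T_i=t}.
\end{equation}

\smallskip\noindent\underline{Hypothesis (A):}
Put $\eta_n=h_n^{\theta/2}$, so that $[H]_n\le C_\omega\eta_n$, and fix $n_0$. For $n\le n_0$, we have $\max_t\|Y_n(t)\|_1\to0$ in probability, because $\cA\le C[H]_n(\int_{|z|\le\eps}|z|^p\,\nu(\dd z))^{1/p}$.

For $n>n_0$, split $Y_n(t)$ according to whether $|Hz|\le\eta_n$ or not. By Lemma~\ref{tail}(2), the first part has norm at most $C_\omega n^2\eta_n$ for all $t$ and $n>n_0$. This holds outside an event whose probability tends to $0$ as $n_0\to\infty$, uniformly in $\eps,\eps'$. By \eqref{mink}, the compensator of the second part has norm at most $C\eta_n^{1-p}[H]_n^p\le C_\omega\eta_n$.

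What is left of \eqref{diff} has norm at most $\sum|\xi_i|$. This sum runs over the atoms with $T_i=t$, or with $T_i\in I_n(t)$ and $|\xi_i|>\eta_n$ for some $n$. If such an atom has $\eta_m<|\xi_i|\le\eta_{m-1}$, then $0\le t-T_i<4h_m$. For dyadic $I$ of length $h_m$, the set
\[
\{(s,y,z):s\in I,\ |z|\le1,\ |H(s,y)z|>\eta_m\}
\]
has $\mu$-measure at most $C\eta_m^{-p}[H]_m^p\le C_\omega$. By Lemma~\ref{tail}(2), applied to its indicator, it contains at most $C_\omega m^2$ atoms. Finally, the finitely many atoms with $|\xi_i|>\eta_{n_0}$ are not counted once $\eps$ is small.

Outside the exceptional event, the supremum in \eqref{cauchy} is thus at most $C_\omega\sum_{n>n_0}n^2\eta_n$ plus a term that tends to $0$ in probability. Now let $n_0\to\infty$.

\smallskip\noindent\underline{Hypothesis (B):}
Let $Y_n'(t)$ be the part of $Y_n(t)$ with $|z|\le h_n^{d/2}$. All other contributions to \eqref{diff} have total norm at most
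\[
C\int|z|\,\one_{y\in B_{R+3}}\big(\one_{s\le t}-\one_{s+4|z|^{2/d}\le t}\big)\,\dd(\tilde J+2\mu).
\]
The $\mu$-integral is at most $C\int_{|z|\le\eps}|z|^{1+2/d}\,\nu(\dd z)$. The $\tilde J$-integral is the difference of two centered processes with independent increments in $t$. Their variances are at most $C\int_{|z|\le\eps}z^2\,\nu(\dd z)$. By Doob's inequality, the whole expression tends to $0$ in probability, uniformly in $t$.

It now suffices to show that $\sup_{t,n}\|\Sigma_n(t)\|_2\to0$ in probability, where
\[
\Sigma_0=0,\qquad\Sigma_n(t)=P_{\hat t_n-\hat t_{n-1}}\Sigma_{n-1}(t)+Y'_n(t).
\]
Fix $\delta>0$ and put $\Phi(\phi)=(\delta^2+\|\phi\|_2^2)^{1/2}$. This functional is $1$-Lipschitz, has Hessian bounded by $1/\delta$, and decreases under $P_t$.

Let $(M_s)_{s\in I_n(t)}$ be the $L^2(D)$-valued martingale that leads from $P_{\hat t_n-\hat t_{n-1}}\Sigma_{n-1}(t)$ to $\Sigma_n(t)$. Its integrand $k=G(\hat t_n-s;\cdot,y)Hz\one_{|z|\le h_n^{d/2}}$ vanishes for $y\notin B_{R+3}$, and
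\[
\|k\|_2^2\le Cz^2h_n^{-d/2}\one_{|z|\le h_n^{d/2}}\le C|z|\one_{|z|\le h_n^{d/2}}.
\]
With $W=\Phi(M_{s-}+k)-\Phi(M_{s-})$, the change-of-variables formula gives
\[
\Phi(\Sigma_n(t))\le\Phi(\Sigma_{n-1}(t))+\frac C\delta h_n^{1-d/2}\int_{|z|\le\eps\wedge h_n^{d/2}}z^2\,\nu(\dd z)+\int_{s\in I_n(t)}W\,\dd\tilde J .
\]
By (B), the sum over $n$ of the middle terms tends to $0$ with $\eps$. Furthermore, $|W|\le Ch_n^{d/4}\le Ch_n^{1/2}$, and
\[
|W|\le C|z|\big(|P_{\hat t_n-s}M_{s-}(y)|/\Phi(M_{s-})+\delta^{-1}\big)\one_{y\in B_{R+3}} .
\]
Hence $\int W^2\,\dd\mu\le C_\delta h_n\int_{|z|\le\eps}z^2\,\nu(\dd z)$.

By Lemma~\ref{tail}(2) with $p=2$, all stochastic integrals with $n>n_0$ are at most $C_\delta n^2h_n^{1/2}$, outside an event of probability $C2^{-n_0}$. Those with $n\le n_0$ tend to $0$ in probability. Thus $\PP(\sup_{t,n}\|\Sigma_n(t)\|_2>2\delta)\to0$.
\end{proof}

\subsection{The spaces in which the solution is càdlàg}

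Let $E$ be a Banach space continuously embedded in the distributions on $\R^d$. We call $E$ \emph{invariant} if translations are isometries of $E$ and $\|\phi*F\|_E\le\|\phi\|_1\|F\|_E$ for $\phi\in C_c^\infty$. A path is càdlàg (or bounded) in $E_{loc}$ if its product with every $\chi\in C_c^\infty$ is càdlàg (or bounded) in $E$.

\begin{theo}\label{spaces}
Assume (A) or (B).
\begin{enumerate}
\item Let $D=\R^d$, let $E$ be invariant, and suppose that $\sigma(u)$ is not $\PP\otimes\mathrm{Leb}$-a.e.\ zero. Then $u$ has a càdlàg version in $E_{loc}$ if and only if $\delta_0\in E$ and $g(h,\cdot)\to\delta_0$ in $E$ as $h\downarrow0$. For $E=B^r_{q,q'}$ with $1\le q,q'\le\infty$, this holds if and only if $r<\frac dq-d$.

Moreover, $U$ is bounded in $E_{loc}$ whenever $\delta_0\in E$, for instance if $E=B^{d/q-d}_{q,\infty}$.
\item Let $D$ be bounded. Then $U$ is càdlàg in every Banach space into which the finite measures on $D$ embed continuously, and in which $G(h;\cdot,y)\to\delta_y$ for all $y\in D$. This includes $H_r(D)$ for $r<-\frac d2$.
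\item For $0<q<1$ and every ball $B$, the process $\bar u$ is continuous in $L^q(D\cap B)$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Suppose that $\delta_0\in E$. Then $\|\phi\|_E\le\|\delta_0\|_E\|\phi\|_1$ for $\phi\in C_c^\infty$, and by completeness for $\phi\in L^1$. So total variation dominates $\|\cdot\|_E$ on sums of integrable functions and finitely many atoms. By Theorem~\ref{tv}, $U$ is bounded and has left limits in $E_{loc}$. It is right-continuous except possibly at the times $T_i$ with $\xi_i\ne0$, and such times exist with positive probability. Since $\|(\chi-\chi(y))g(h,\cdot-y)\|_1\to0$, \eqref{limits} shows that right-continuity at such a time is equivalent to $g(h,\cdot)\to\delta_0$ in $E$.

Conversely, a càdlàg version is indistinguishable from $U$, since both are right-continuous as distributions. Its jumps are $\xi_i\delta_{X_i}$. Hence $\delta_0\in E$, and the previous paragraph applies.

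The $j$-th Littlewood--Paley block of $\delta_0$ has $L^q$-norm $c2^{j(d-d/q)}$. For $r<\frac dq-d$, dominated convergence gives $g(h,\cdot)\to\delta_0$ in $B^r_{q,q'}$. For $r\ge\frac dq-d$, $\delta_0$ is not a limit of Schwartz functions in this space.

(2) The first assertion is immediate from \eqref{limits}. The norm of $H_r(D)$ is $\|(1-\Delta)^{r/2}\cdot\|_2$, with the Dirichlet Laplacian. Thus
\[
\|\delta_y\|^2_{H_r}=\frac1{\Gamma(-r)}\int_0^\infty t^{-r-1}e^{-t}G(t;y,y)\,\dd t,
\]
which is bounded in $y$ for $r<-\frac d2$. Also, $P_t$ is strongly continuous on $H_r(D)$.

(3) Take absolutely continuous parts in \eqref{limits}, and use $\int g(h,x)^q\,\dd x=Ch^{(1-q)d/2}\to0$.
\end{proof}

\section{Partial regularity of the solution}\label{s3}

We assume (A) throughout this section. We use the parabolic metric $|(t,x)|=|t|^{1/2}\vee|x|$, with closed balls $Q(a,r)$, and we put $r_n=2^{-n}$. For bounded $S$, let $\lambda_S(r)$ be the Lebesgue measure of $\{w\in\R^{1+d}:\mathrm{dist}(w,S)\le r\}$. A maximal $r$-separated subset of $S$ has cardinality comparable to $r^{-d-2}\lambda_S(r)$. Consequently,
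\begin{equation}\label{doubling}
\lambda_S(Kr)\le CK^{d+2}\lambda_S(r),\qquad K\ge1 .
\end{equation}

\subsection{Continuity on a compact set}

\begin{theo}\label{cont}
Let $S\subset[0,T]\times D$ be compact and Lebesgue-null. If $\cT(S)<\infty$, then $(u(a))_{a\in S}$ has a continuous modification.
\end{theo}

\begin{proof}
Choose $R$ with $S\subset[0,T]\times B_R$. Let $\varrho(w)=\mathrm{dist}(w,S)$, let $S_n$ be a maximal $r_n$-separated subset of $S$, and put $\eps=\kappa/100$. For $r\le1$, consider
\[
\Theta_q(r)=\lambda_S(3r)\int_{|z|\le r^d}(|z|r^{-d})^q\,\nu(\dd z).
\]
We have $\Theta_{p_c}(r)\le C\cT(S)$ by \eqref{doubling}, and $\Theta_p(r)\le Cr^{-dp}$. By Hölder's inequality, we can fix $q\in(p,p_c)$ with $\Theta_q(r)\le Cr^{-\eps}$. We apply Lemma~\ref{loc} with this $q$, write $H$ for $H^N$, and draw all pathwise conclusions on $\{\tau_N=\infty\}$.

Take a smooth $\chi$ with $\one_{Q(0,1/2)}\le\chi\le\one_{Q(0,1)}$. Set $\chi_n(t,x)=\chi(t/r_n^2,x/r_n)$ and $K_n=(\chi_n-\chi_{n+1})g$. Then $K_n(t,x)=r_n^{-d}K_0(t/r_n^2,x/r_n)$ is smooth and supported in $\{r_n/4\le|w|\le r_n\}$. With $L'=L^B+L^M$, put
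\[
v=(\chi_1g)*(HL'),\qquad v_n=K_n*(HL').
\]
Each $v_n$ is a Sobolev-valued integral, hence $C^1$, and $v(w)=\sum_{n\ge1}v_n(w)$ in probability.

The kernel $G-\chi_1g$ is smooth near $S$, so $(G-\chi_1g)*(HL')$ is continuous there for the same reason. The finite sum $G*(HL^P)$ is continuous near $S$ because no atom lies on $S$. Thus $u-v$ is bounded and continuous in a random neighborhood of $S$. In that neighborhood,
\begin{equation}\label{lin}
|H|\le C_\omega+C|v| .
\end{equation}
We shall show that $\sum_nv_n$ converges uniformly on $S$. From now on, we only consider atoms with $|Z_i|\le1$.

\smallskip\noindent\underline{Step 1: atoms near $S$.}
By \eqref{doubling},
\begin{equation}\label{count0}
\mu\big(\{c\,\varrho(w)^d\le|z|\le1\}\big)\le Cc^{-p_c}\,\cT(S),\qquad 0<c\le1 .
\end{equation}
Each of these sets contains finitely many atoms, none of them on $S$. Therefore
\[
\zeta_n:=\sup\{|Z_i|r_n^{-d}:\varrho(w_i)\le3r_n\}\to0\quad\text{a.s.}
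\]
For predictable $F$, the compensation formula gives
\begin{equation}\label{count1}
\E\sum_i|F(w_i)Z_ir_n^{-d}|^q\,\one_{\varrho(w_i)\le3r_n,\,|Z_i|\le r_n^d}\le Cr_n^{-\eps}\esssup_w\E|F(w)|^q .
\end{equation}
With $F=H$, the Borel--Cantelli lemma yields
\begin{equation}\label{count2}
\sum_{\varrho(w_i)\le3r_n}|\xi_ir_n^{-d}|^q\le C_\omega r_n^{-2\eps},\qquad\text{and hence}\qquad|\xi_i|\le C_\omega\varrho(w_i)^{d-2\eps}.
\end{equation}

\smallskip\noindent\underline{Step 2: a local $L^p$ bound.}
For $a\in S_n$, put $\ell(w)=|w-a|+r_n$, $\psi=\ell^{2\eps-(d+2)/p}$ and $X=\|\psi H\|_p$. We integrate separately over the points whose distance from $w$ is below $\ell(w)/2$, between $\ell(w)/2$ and $2\ell(w)$, and above $2\ell(w)$. This gives
\[
\|\psi\,g(\cdot-w)\|_p\le C\ell(w)^{2\eps-d}=C\psi(w)^\vartheta,\qquad\vartheta=\frac{d-2\eps}{(d+2)/p-2\eps}<1 .
\]
Here we used $g(w)\le C|w|^{-d}$ and, in the three regions respectively, $dp<d+2$, $\eps>0$ and $2\eps<d$.

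Regard $\psi v$ as an $L^p$-valued integral. Its martingale part has $W^*\le C_\omega$ by \eqref{count2}, and $\cA(W)\le C\|\psi^\vartheta H\|_p\le CX^\vartheta\|H\|_p^{1-\vartheta}$. Its drift obeys the last bound as well. Near $S$ we use \eqref{lin} and the fact that $\psi^p$ is locally integrable, uniformly in $a$ and $n$. Away from $S$, $\psi$ is bounded. By Lemma~\ref{tail}(2), uniformly in $a\in S_n$,
\[
X\le C_\omega+C\|\psi v\|_p\le C_\omega n^2(1+X^\vartheta).
\]
As $X$ is finite, $X\le C_\omega r_n^{-\eps}$. Since $(d+2)/p\ge d+50\eps$, we conclude that
\begin{equation}\label{morrey}
\max_{a\in S_n}\|H\one_{Q(a,3r_n)}\|_p\le C_\omega r_n^{d+\eps}.
\end{equation}

\smallskip\noindent\underline{Step 3: reduction to large atoms.}
Call an atom \emph{$n$-large} if $\varrho(w_i)\le3r_n$ and $|\xi_i|>r_n^{d+\eps}$. Let $s_n=\sum\xi_iK_n(\cdot-w_i)$, summed over the $n$-large atoms.

Let $\|F\|_{(n)}$ be the $W^{d+3,p}(\R^{1+d})$-norm of $F(r_n^2\,\cdot,r_n\,\cdot)$. Up to a constant, it dominates both $\sup|F|$ and $r_n$ times the parabolic Lipschitz constant of $F$. Also, $\|K_n(\cdot-w)\|_{(n)}=Cr_n^{-d}$.

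For $a\in S_n$, only the noise in $Q(a,3r_n)$ affects $v_n$ on $Q(a,2r_n)$. Its contribution to $v_n-s_n$ has three parts, which we bound in $\|\cdot\|_{(n)}$ using \eqref{morrey}.
\begin{itemize}
\item The compensated integral over $|Hz|\le r_n^{d+\eps}$ has $\cA(W)+W^*\le C_\omega r_n^\eps$.
\item The compensator of the other jumps is at most $Cr_n^{-d}r_n^{(d+\eps)(1-p)}\|H\one_{Q(a,3r_n)}\|_p^p\le C_\omega r_n^\eps$.
\item The drift is at most $Cr_n^{-d}\|H\one_{Q(a,3r_n)}\|_1\le C_\omega r_n^\eps$.
\end{itemize}
By Lemma~\ref{tail}(2), their sum has norm at most $C_\omega n^2r_n^\eps$. In particular,
\begin{equation}\label{dense}
\sup_S|v_n-s_n|\le C_\omega n^2r_n^\eps .
\end{equation}
Since $q<3$, \eqref{count2} gives $\|s_n\|_{(n)}\le C_\omega r_n^{-4\eps}$. Hence, for $a\in S$ and $|w-a|\le r_n$,
\begin{equation}\label{lip}
|v_n(a)|\le C_\omega r_n^{-4\eps},\qquad|v_n(w)-v_n(a)|\le C_\omega r_n^{-1-4\eps}|w-a| .
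\end{equation}

\smallskip\noindent\underline{Step 4: the coefficient at a large atom.}
Let $M_n=\max_{j\le n}\sup_S|v_1+\dots+v_j|$ and $m=\lfloor n/2\rfloor$. By \eqref{lip}, $M_m\le C_\omega r_n^{-2\eps}$. Also by \eqref{lip}, $|v_1+\dots+v_m|\le M_m+C_\omega$ on $\{\varrho\le3r_n\}$ for large $n$.

For large $n$ we have $\zeta_m\le1$. On the same set, $v-(v_1+\dots+v_m)$ then equals
\[
\tilde v_m=(\chi_{m+1}g)*\Big(b_mH\,\dd w+H\int_{|z|\le r_m^d}z\,\tilde J(\dd w,\dd z)\Big),\qquad b_m=b-\int_{r_m^d<|z|\le1}z\,\nu(\dd z).
\]
We have $|b_m|\le Cr_m^{\kappa-2}$ and $\int\chi_{m+1}g\le r_m^2$. For $p\le\gamma<p_c$,
\[
\int(\chi_{m+1}g)^\gamma\,\dd w\int_{|z|\le r_m^d}|z|^\gamma\,\nu(\dd z)\le Cr_m^{d+2-d\gamma}r_m^{d(\gamma-p)}=Cr_m^\kappa .
\]
By \eqref{BDG} and \eqref{stopped}, $\sup_w\E|\tilde v_m(w)|^q\le Cr_m^\kappa\le Cr_n^{50\eps}$.

By \eqref{lin}, for large $n$, every $n$-large atom satisfies $|H(w_i)|\le C_\omega(1+M_m+|\tilde v_m(w_i)|)$. Suppose that $|\tilde v_m(w_i)|>1$. Then $|H(w_i)|\le r_n^{-3\eps}|\tilde v_m(w_i)|$, and so
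\[
\varrho(w_i)\le3r_n,\qquad|Z_i|\le r_n^d,\qquad|\tilde v_m(w_i)Z_i|r_n^{-d}>r_n^{4\eps}.
\]
By \eqref{count1}, an atom with these three properties exists with probability at most $Cr_n^{50\eps-\eps-12\eps}$, which is summable. Therefore, for large $n$, every $n$-large atom has $|\tilde v_m(w_i)|\le1$. It then has $|H(w_i)|\le C_\omega(1+M_m)\le r_n^{-3\eps}$, so that
\begin{equation}\label{large}
|H(w_i)|\le C_\omega(1+M_n),\qquad|Z_i|>r_n^{d+4\eps}.
\end{equation}

\smallskip\noindent\underline{Step 5: large atoms do not pile up.}
For $a\in S$, let
\[
\mathcal I_n(a)=\{i:\ r_n/4\le|a-w_i|\le r_n,\ |Z_i|>r_n^{d+4\eps}\}.
\]
We claim that
\begin{equation}\label{pile}
\beta_{n_0}:=\sup_{a\in S}\sum_{n\ge n_0}\sum_{i\in\mathcal I_n(a)}|Z_i|r_n^{-d}\to0\quad\text{a.s.\ as }n_0\to\infty .
\end{equation}
Consider the pairs $i\ne j$ with
\[
|Z_j|\ge r_n^{4\eps}\varrho(w_j)^d,\qquad|w_i-w_j|\le2r_n,\qquad|Z_i|>r_n^{d+4\eps}.
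\]
By \eqref{count0}, their expected number is at most $Cr_n^{-4\eps p_c}r_n^{d+2-(d+4\eps)p}\le Cr_n^{80\eps}$. So there is no such pair for $n\ge n_0$, if $n_0$ is large.

It follows that each $\mathcal I_n(a)$ has at most one element. It also follows that if $i\in\mathcal I_n(a)$ and $j\in\mathcal I_{n'}(a)$ with $n'\ge n+3$, then $i\ne j$ and $|Z_j|r_{n'}^{-d}<r_n^{4\eps}$.

Let $n_1<n_2<\cdots$ be the indices $n\ge n_0$ with $\mathcal I_n(a)\ne\emptyset$. The first three terms in \eqref{pile} are at most $\sup_{n\ge n_0}\zeta_n$ each. For $l\ge4$, the $l$-th term is at most $r_{n_{l-3}}^{4\eps}$. Thus $\beta_{n_0}\le3\sup_{n\ge n_0}\zeta_n+Cr_{n_0}^{4\eps}$, which proves \eqref{pile}.

\smallskip\noindent\underline{Conclusion.}
By \eqref{dense} and \eqref{large}, for large $n_0$ and all $n'\ge n_0$,
\[
\sup_S\sum_{n=n_0}^{n'}|v_n|\le C_\omega\sum_{n\ge n_0}n^2r_n^\eps+C_\omega\beta_{n_0}(1+M_{n'}).
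\]
Choosing $n_0$ with $C_\omega\beta_{n_0}\le\frac12$ shows that $\sup_nM_n<\infty$. The same inequality, with $n_0\to\infty$, then gives uniform convergence.
\end{proof}

\subsection{Unboundedness on a compact set}

Call $a_0\in S$ \emph{singular} if $\cT(S\cap Q(a_0,\rho))=\infty$ for all $\rho>0$. Since $\cT$ is monotone and subadditive, a compact set with $\cT(S)=\infty$ has a singular point.

\begin{theo}\label{unb}
Let $\sigma$ be continuous. Let $S\subset(0,T]\times D$ be compact, let $S'\subset S$ be countable and dense, and let $a_0\in S$ be singular. Then, almost surely on $\{\sigma(u(a_0))\ne0\}$, $u$ is unbounded on $S'\cap Q(a_0,\rho)$ for every $\rho>0$.
\end{theo}

\begin{proof}
Choose $R$ with $S\subset[0,T]\times B_R$. Apply Lemma~\ref{loc} with $q=p$, write $H$ for $H^N$, and put $v=G*(HL_N)$. It suffices to argue on the event $\Omega_c=\{\tau_N=\infty,\ |\sigma(u(a_0))|>2c\}$, for $c>0$. Fix $K,\Lambda\ge1$, and let $\rho$ be small. The constants below do not depend on $K$, $\Lambda$ or $\rho$.

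\smallskip\noindent\underline{A tall peak.}
Let $S_n$ be a maximal $r_n$-separated subset of $S'\cap Q(a_0,\rho)$. For all $n$ with $r_n\le\rho$ and $Kr_{n-1}^d\le1$, and all $a=(t,x)\in S_n$, consider the set
\[
\big\{(s,y,z):\ r_n^2/16<t-s<r_n^2/9,\ |x-y|<r_n/3,\ Kr_n^d<|z|\le Kr_{n-1}^d\big\}.
\]
These sets are disjoint. By \eqref{doubling} and the singularity of $a_0$, their total $\mu$-measure is infinite. Since $g-G$ is bounded near $a_0$, we have $|z|G(t-s;x,y)\ge c_0K$ on each of them, for some constant $c_0>0$.

Choose $\Gamma$ inside finitely many of these sets, with $\mu(\Gamma)=\Lambda$. With probability $1-e^{-\Lambda}$, $\Gamma$ contains an atom. Let $(w^*,Z^*)$, with $w^*=(T^*,X^*)$, be the first one, and let $a^*$ be the associated point of $S'$. Quantities involving this atom are set to $0$ if it does not exist. Splitting the noise at the stopping time $T^*$ gives
\begin{equation}\label{split}
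v=v^-+H(w^*)Z^*G(\cdot-T^*;\cdot,X^*)+v^+ .
\end{equation}

By \eqref{stopped} and the $L^p$-continuity of the kernel, $v$ is continuous in probability at $a_0$. Hence $\mu(\Gamma\cap\{|H|\le c\})\to0$ in probability on $\Omega_c$, as $\rho\to0$. This is the compensator of the number of atoms of $\Gamma$ with $|H(w_i)|\le c$. By Lenglart's inequality \cite{Len},
\begin{equation}\label{nondeg}
\PP\big(\Omega_c\cap\{T^*\le T,\ |H(w^*)|\le c\}\big)\to0\quad\text{as }\rho\to0 .
\end{equation}

\smallskip\noindent\underline{The earlier noise.}
For deterministic $s$, the contribution of $[0,s)$ to $v(w)$ is predictable in $s$. By \eqref{mom}, its $p$-th moment is bounded uniformly in $s$ and $w$. The compensation formula over $\Gamma$ therefore gives
\begin{equation}\label{past}
\E|v^-(a^*)|^p+\E|H(w^*)|^p\le C\Lambda .
\end{equation}

\smallskip\noindent\underline{The later noise.}
We have $k_p=t^{\kappa/2-1}g$ and $k_p*k_p=Ct^{\kappa/2}k_p$. Put
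\[
\psi(s,y)=k_p(a^*-(s,y))\one_{s>T^*},\qquad\Psi=\E\int\psi|H|^p\,\dd w .
\]
Then $\Psi<\infty$, because $a^*$ takes finitely many values. Factors known at time $T^*$ can be moved inside the integral defining $v^+$, and $\psi$ lives on a time interval of length at most $\rho^2$. So \eqref{mom} gives
\[
\E|v^+(a^*)|^p\le C\Psi,\qquad\E\int\psi|v^+|^p\,\dd w\le C\rho^\kappa\Psi .
\]
By \eqref{stopped} and \eqref{split},
\[
|H|^p\le|H|^p\one_{B_{R+1}^c}+C\big(1+|v^-|^p+|H(w^*)Z^*|^pk_p(\cdot-w^*)+|v^+|^p\big).
\]
Multiply by $\psi$, integrate, and take expectations.
\begin{itemize}
\item The first two terms give at most $C\rho^\kappa$, since $\psi\le C\rho^\kappa$ off $B_{R+1}$ and $\int\psi\le C\rho^\kappa$.
\item The third gives at most $C\Lambda\rho^\kappa$, by the compensation formula as in \eqref{past}.
\item The fourth gives at most $C\Lambda K^p\rho^\kappa$, since $|Z^*|^p(k_p*k_p)(a^*-w^*)\le CK^p\rho^\kappa$.
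\end{itemize}
Thus $\Psi\le C\Lambda K^p\rho^\kappa+C\rho^\kappa\Psi$. It follows that $v^+(a^*)\to0$ in probability as $\rho\to0$.

\smallskip
Combining this with \eqref{split}--\eqref{past}, and using $|u-v|\le N$ on $\Omega_c$, we get
\[
\PP\Big(\Omega_c\cap\Big\{\lim_{\rho\to0}\sup_{S'\cap Q(a_0,\rho)}|u|<c\,c_0K-\sqrt K-N-1\Big\}\Big)\le e^{-\Lambda}+C\Lambda K^{-p/2}.
\]
Let $K\to\infty$, and then $\Lambda\to\infty$.
\end{proof}

\subsection{Regularity at a fixed time or at a fixed point}

\begin{cor}\label{sections}
Assume (A), and fix $t\in(0,T]$ and $x\in D$.
\begin{enumerate}
\item If $\int_{|z|\le1}|z|^{2/d}\,\nu(\dd z)<\infty$, then $u(t,\cdot)$ has a continuous modification on $D$. For $d=1$, this is always the case.
\item If $\int_{|z|\le1}|z|\,\nu(\dd z)<\infty$, then $u(\cdot,x)$ has a continuous modification on $[0,T]$.
\item Let $\sigma$ be continuous and without zeros. If one of these integrals is infinite, then every modification of the corresponding section is almost surely unbounded on every nonempty open set.
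\end{enumerate}
\end{cor}

\begin{proof}
For small $r$, we have $\lambda_S(r)\asymp r^2$ if $S=\{t\}\times B$ for a closed ball $B\subset D$. We have $\lambda_S(r)\asymp r^d$ if $S=[t_1,t_2]\times\{x\}$ with $t_1<t_2$. Apply Theorems~\ref{cont} and~\ref{unb} to countably many such sets.
\end{proof}

\begin{rem}
Some condition on $\sigma$ is needed in (3), since $u\equiv0$ is a solution when $\sigma(0)=0$ and $u_0=0$. More generally than in the corollary, if $S$ has parabolic covering numbers of order $r^{-m}$ with $m<d+2$, then $\cT(S)<\infty$ means that the small jumps have a moment of order $(d+2-m)/d$.
\end{rem}

\appendix
\section{Appendix: A tail bound for vector-valued Poisson integrals}

For real predictable $W$ and $q\ge1$, we use the standard inequality (see \cite{MR})
\begin{equation}\label{BDG}
\E\Big|\int W\,\dd\tilde J\Big|^q\le C\,\E\int|W|^q\,\dd\mu+C\one_{q>2}\,\E\Big(\int W^2\,\dd\mu\Big)^{q/2}.
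\end{equation}
Let $1<p\le2$. Let $F$ be a closed subspace of a separable $L^p$-space, such as $\R$ or a Sobolev space $W^{m,p}$. Let $E=L^1(\mathcal X;F)$, where $\mathcal X$ is $\R^d$ or a single point. For predictable $E$-valued $W$, put
\[
\cA(W)=\int_{\mathcal X}\Big(\int\|W(x)\|_F^p\,\dd\mu\Big)^{1/p}\dd x,\qquad W^*=\sup_i\|W(w_i,Z_i)\|_E ,
\]
and $M_t=\int W\one_{s\le t}\,\dd\tilde J$.

By \eqref{BDG} and Fubini's theorem, $\E\|M_\tau(x)\|_F^p\le C\,\E\int\|W(x)\|^p_F\one_{s\le\tau}\,\dd\mu$ for all stopping times $\tau$. Apply Lenglart's inequality \cite{Len} with exponent $1/p<1$, and integrate in $x$. This gives
\begin{equation}\label{first}
\E\sup_t\|M_t\|_E\le C_0\,\E\,\cA(W),
\end{equation}
where $C_0$ depends only on $p$.

If $\cA(W)<\infty$, the process $t\mapsto\cA(W\one_{s\le t})$ is continuous and adapted. By stopping, $M$ therefore exists and is càdlàg in $E$ whenever $\cA(W)<\infty$ almost surely. For the same reason, $M_T\to0$ in probability if $\cA(W)\to0$ in probability. The next lemma follows from \eqref{first} by the classical John--Nirenberg argument.

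\begin{lem}\label{tail}
Let all integrands satisfy $\cA(W)<\infty$ almost surely.
\begin{enumerate}
\item For $\lambda,y>0$, we have $\PP(\|M_T\|_E>\lambda y,\ \cA(W)+W^*\le y)\le Ce^{-\lambda/C}$, where $C$ depends only on $p$.
\item For each $n$, let $\mathcal W_n$ be a family of at most $C_1^n$ integrands, possibly with values in different spaces. Outside an event of probability at most $C2^{-n_0}$, where $C=C(p,C_1)$,
\[
\Big\|\int W\,\dd\tilde J\Big\|\le n^2\big(\cA(W)+W^*+2^{-n}\big)
\]
for all $n\ge n_0$ and all $W\in\mathcal W_n$ with $\cA(W)+W^*\le2^{n^2}$.
\end{enumerate}
\end{lem}

In our applications, $\cA(W)+W^*$ grows at most exponentially in $n$. The bound in (2), multiplied by $C_\omega$, then holds almost surely for all $n$ and all $W\in\mathcal W_n$.

\begin{proof}
(1) By scaling and stopping, we may assume $y=1$ and $\cA(W)\le1$. Minkowski's inequality gives $\int\|W\|_E^p\,\dd\mu\le1$. On $\{W^*\le1\}$, the integral of $W\one_{\|W\|_E>1}$ reduces to its compensator, whose norm is at most $1$. So we may also assume $\|W\|_E\le1$.

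Let $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:\|M_t-M_{\tau_j}\|_E>eC_0\}$. Applying \eqref{first} to $W\one_{s>\tau_j}$ gives $\PP(\tau_{j+1}<\infty)\le e^{-1}\PP(\tau_j<\infty)$. On $\{\tau_j=\infty\}$, we have $\|M_T\|_E\le j(eC_0+1)$. This proves (1).

(2) Apply (1) with $\lambda=n^2/2$ and $y=2^j$ for $-n\le j\le n^2$. Then sum over $j$, over $W\in\mathcal W_n$ and over $n\ge n_0$.
\end{proof}

\end{document}
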